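\documentclass[leqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\wt}{\widetilde}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bfu}{\mathbf{U}}
\newcommand{\bfv}{\mathbf{V}}
\newcommand{\bfw}{\mathbf{W}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\had}{H_{\mathrm{ad}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Weak equivalences of locally simply connected compacta]{Weak homotopy equivalences and the shape of locally simply connected compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

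\subjclass[2020]{55Q52, 55P55, 55N05, 54H05}
\keywords{higher homotopy group, infinite product, Peano continuum, shape equivalence, Shelah's theorem, Baire category}


\begin{abstract}
We show that a weak homotopy equivalence between finite-dimensional, locally simply connected compact metric spaces is a shape equivalence. We also extend Shelah's theorem on fundamental groups to all dimensions for locally simply connected continua: the first singular homology group that is not finitely generated has the cardinality of the continuum and, in the simply connected case, so does the first such homotopy group. Both results come from applying the Baire category theorem to infinite concatenations of families of loops.
\end{abstract}

\maketitle

\section{Introduction}

Singular invariants record the maps from polyhedra into a space, while shape invariants record the maps from the space to polyhedra. The classical theorems comparing the two require local connectivity in every dimension under consideration. If a compact metric space is $LC^n$, then its singular homology and homotopy groups agree with their \v{C}ech counterparts through dimension $n$ \cite{KS,Mardesic}, and refinements such as those in \cite{AB,Melikhov} reach slightly further. Beyond this range, the infinite product operations studied in \cite{Brazas,EK} drive the two theories apart. For instance, the $n$-dimensional Hawaiian earring $\bbh_n$, $n\geq 2$, is $n$-dimensional and $LC^{n-1}$ but has uncountable singular homology groups in arbitrarily high dimensions \cite{BM}. In this paper, we show that the same operations tie the two theories together in all dimensions, as soon as the space is locally simply connected.

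In \cite{Shelah}, Shelah proved Mycielski's conjecture that the fundamental group of a Peano continuum is either finitely generated or has cardinality $\mfc=2^{\aleph_0}$. Pawlikowski \cite{Pawlikowski} gave a proof that applies Baire category to the Cantor set of subproducts of an infinite product of loops, and Conner and Corson \cite{CC} used this method to obtain the same dichotomy for $H_1$. Ghane and Hamed \cite{GH} extended it to $\pi_n$ for compacta that are $(n-1)$-connected and $LC^{n-1}$. Here too, the hypotheses grow with the dimension. Brazas \cite{Brazas} has stressed that progress on the higher homotopy groups of Peano continua depends on techniques for infinite products that apply to broad classes of spaces.

Our goals are to (1) give such a technique, which works in all dimensions under the single local hypothesis $LC^1$, (2) use it to show that weak homotopy equivalences preserve shape, and (3) extend Shelah's theorem past the range of local connectivity. A \textit{compactum} is a compact metrizable space, a \textit{continuum} is a connected compactum, and $LC^1$ means locally path connected and locally simply connected. Our main results are the following.

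\begin{theorem}[Shape Invariance]\label{shapethm}
Let $f:X\to Y$ be a map of $LC^1$ compacta.
\begin{enumerate}
\item If $f$ induces an isomorphism on integral singular homology, then $f$ induces an isomorphism on \v{C}ech cohomology for every coefficient group.
\item If $f$ is a weak homotopy equivalence and $X$ and $Y$ are finite dimensional, then $f$ is a shape equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[Higher Shelah Dichotomy]\label{shelahthm}
Let $X$ be an $LC^1$ continuum and $n\geq 1$.
\begin{enumerate}
\item If $|H_k(X)|<\mfc$ for all $k\leq n$, then these groups are finitely generated.
\item If $|\pi_k(X)|<\mfc$ for $2\leq k\leq n$, then there is a finite CW-complex $K$ and a map $K\to X$ that induces an isomorphism on $\pi_k$ for all $k\leq n$. In particular, if $X$ is simply connected, then these groups are finitely generated.
\end{enumerate}
\end{theorem}

The obstacle to both theorems is that nothing is assumed about the local structure above dimension one. The arguments for $\pi_1$ and $H_1$ rest on the fact that any null sequence of loops at a point may be concatenated. A null sequence of higher-dimensional cycles need not have a sum, since the cycles may require more and more simplices. Moreover, a homology class that is invisible to a fine nerve need not be a sum of small classes, and there is no reason for a \v{C}ech cohomology class to be detected on singular cycles. We therefore work with singular cochains that are measurable in the sense of Baire category, which we call \textit{admissible}. Their cohomology is invariant under singular homology equivalences. Our central result, Theorem \ref{comparisonthm}, says that it also contains \v{C}ech cohomology and that every admissible class is a \v{C}ech class on each countable set of simplices.

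The use of Baire category on infinite products descends from \cite{Pawlikowski,Shelah}. The view of infinite concatenation as a continuous map on a space of null sequences of loops appears at the end of \cite{Brazas}. Measurable cochains are a standard tool in group cohomology \cite{AM}, and they have been used on wild spaces in \cite{KPZ}. Descriptive set theory is applied to \v{C}ech cohomology in a different way in \cite{BLP}. To our knowledge, the comparison theorem and the two theorems above are new.

In Section \ref{sectionprelim}, we define admissible cochains and the comparison homomorphism. In Section \ref{sectionproduct}, we prove that an admissible cocycle on an infinite product of path-connected spaces is trivial, in a generic sense, on all but finitely many factors (Lemma \ref{productlemma}). In Section \ref{sectiongeneral}, we resolve an $LC^1$ compactum by spaces of paths, use infinite concatenation to reduce to the product case, and prove Theorem \ref{comparisonthm}. We deduce Theorems \ref{shapethm} and \ref{shelahthm} in Section \ref{sectionproofs}.

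In Section \ref{sectionconsequences}, we record some consequences. For an $LC^1$ continuum, any disagreement between singular and \v{C}ech homology, or between homotopy and \v{C}ech homotopy, forces a group of cardinality $\mfc$ (Corollaries \ref{homologycor} and \ref{homotopycor}). In particular, anomalies of Barratt-Milnor type cannot occur among spaces with countable homology groups.

\section{Preliminary definitions and admissible cochains}\label{sectionprelim}

Throughout, $I=[0,1]$, $\gamma\cdot\gamma'$ is the concatenation of two paths, and $\overline{\gamma}$ is the reverse path. A space is $LC^1$ if each neighborhood $U$ of each point contains a neighborhood $V$ of that point such that all maps $S^0\to V$ and $S^1\to V$ are null-homotopic in $U$. In such a space, homotopy classes of based loops are open in the loop space. We write $S_r(Y)$ for the space of singular $r$-simplices of $Y$ with the compact-open topology, $C_r(Y)$ for the free abelian group on $S_r(Y)$, and $H_r(Y)$ for integral singular homology. If $Y$ is Polish, then so is $S_r(Y)$.

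We require the following facts about Polish spaces from \cite[8.38, 8.41, 18.1, 19.1, 21.6]{Kechris}.
\begin{itemize}
\item Analytic sets have the Baire property, and a Baire measurable map is continuous on a dense $G_\delta$ set.
\item (Kuratowski-Ulam) A subset of $Z\times Z'$ with the Baire property is meager if and only if comeagerly many of its sections are meager.
\item (Jankov-von Neumann) If $E\subseteq P\times P'$ is Borel, then there is a function $s$ on the projection of $E$ to $P$, measurable for the $\sigma$-algebra generated by the analytic sets, such that $(x,s(x))\in E$.
\item (Mycielski) A meager equivalence relation on a non-empty Polish space without isolated points has $\mfc$ classes.
\end{itemize}

\begin{definition}
Let $P$ be a Polish space.
\begin{enumerate}
\item A \textit{test} on $P$ is a continuous map $g:Z\to P$ where $Z$ is Polish.
\item A property of points of $P$ holds \textit{$g$-a.e.} if it holds at $g(z)$ for a comeager set of $z\in Z$. We say $g$ \textit{contains} a test $g_1$ if every property that holds $g$-a.e.\ also holds $g_1$-a.e.
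\item A function $f$ from $P$ to a Polish or discrete space is \textit{admissible} if, for every test $g:Z\to P$, the restriction of $f\circ g$ to some dense $G_\delta$ subset of $Z$ is continuous.
\end{enumerate}
\end{definition}

Countably many tests may be \textit{merged}, by taking their disjoint union, into one test containing them all. We regard a point of $P$ as a test with a one-point domain. Borel maps of Polish spaces are admissible, as are Jankov-von Neumann selections (extended by a constant). Since a $G_\delta$ subset of a Polish space is Polish, admissible maps are closed under composition. They are also closed under forming finite tuples and under gluing along a countable Borel partition.

\begin{definition}
Let $\Gamma$ be a countable group. A \textit{Polish complex} is a bounded-below chain complex $R$ of $\Gamma$-modules in which each $R_n$ is the free abelian group on a Polish space $B_n$ of \textit{cells}. We require that $\Gamma$ acts freely on $B_n$ by homeomorphisms with a Borel fundamental domain and that the boundary of a cell is a Borel function of the cell.

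Here, chains are coded by formal sums, i.e.\ by points of the Polish space $\coprod_{k\geq 0}(\bbz\times B_n)^k$, on which equality of chains is a Borel relation. A chain-valued function is called Borel or admissible if it has such a lift to formal sums, and a set of chains is called analytic if its set of codes is analytic. A homomorphism on $R_n$ is Borel or admissible if its restriction to $B_n$ is. For a $\Gamma$-module $A$, which is discrete and may be uncountable, the admissible equivariant homomorphisms $R_n\to A$ form a cochain complex. Its cohomology is denoted $\had^n(R;A)$.
\end{definition}

Admissible homomorphisms are closed under sums and composition. The mapping cone of an equivariant Borel chain map is a Polish complex and gives the usual long exact sequence in $\had^\ast$. The next lemma is a familiar device in measurable cohomology; compare \cite[Section 4]{BBBS}.

\begin{lemma}\label{contractionlemma}
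If $R$ is a Polish complex with $H_i(R)=0$ for $i\leq n$, then there are admissible equivariant homomorphisms $s:R_i\to R_{i+1}$, $i\leq n$, such that $\partial s+s\partial=id$ in degrees $\leq n$. Hence $\had^i(R;A)=0$ for $i\leq n$. Moreover, an equivariant Borel chain map that is an isomorphism on homology is a chain homotopy equivalence by means of admissible equivariant maps and homotopies.
\end{lemma}

\begin{proof}
The relation $\partial y=x$ is Borel, so there is an admissible function $\ell$ on formal sums such that $\partial\ell(x)=x$ whenever $x$ is a boundary. Proceeding by induction on the degree, set $s(\tau)=\ell(\tau-s\partial\tau)$ for cells $\tau$ in a Borel fundamental domain and extend equivariantly. For the last statement, apply this to the mapping cone. The components of the contraction are the required inverse and homotopies.
\end{proof}

\begin{lemma}\label{smalllemma}
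Let $R$ be a Polish complex, $B\subseteq R_n$ be an analytic subgroup, and $f:P\to R_n$ be an admissible function whose image meets fewer than $\mfc$ cosets of $B$. Then the induced function from $P$ to the discrete group $R_n/B$ is admissible.
\end{lemma}

\begin{proof}
Let $g:Z\to P$ be a test. Passing to a dense $G_\delta$ set, we may assume $fg$ is coded by a continuous map. The relation $fg(z)-fg(z')\in B$ is then an analytic equivalence relation on $Z$ with fewer than $\mfc$ classes. Suppose every class is meager in some non-empty open set $O$. Then $O$ has no isolated points and, by the Kuratowski-Ulam Theorem, the relation is meager in $O\times O$. This contradicts Mycielski's Theorem. Hence, every non-empty open set contains a non-empty open set in which one class is comeager. A maximal disjoint family of such sets is countable and has dense union, so the class of $z$ is locally constant on a dense $G_\delta$ set.
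\end{proof}

Let $X$ be a compactum and $\wt{X}\to X$ be a \textit{$\Gamma$-covering}, i.e.\ a principal bundle with countable discrete group $\Gamma$. The case $\Gamma=1$ gives constant coefficients. Then $C_\ast(\wt{X})$ is a Polish complex and we write $\had^q(X;A)=\had^q(C_\ast(\wt{X});A)$. By a \textit{cover} $\scru$ we mean the family of all sheets over the members of a finite cover of $X$ by trivialized open sets. Let $\scru_p$ be the set of tuples $\bfu=(U_0,\dots,U_p)$ of members of $\scru$ whose intersection $\bigcap\bfu$ is non-empty. These tuples generate the ordered chain complex $C_\ast(\scru)$ of the nerve, and \v{C}ech cohomology with local coefficients is
\[\check{H}^q(X;A)=\varinjlim_{\scru}H^q\big(\Hom_\Gamma(C_\ast(\scru),A)\big).\]

Let $E(\scru)$ be the total complex of the Mayer-Vietoris double complex $\bigoplus_{\bfu\in\scru_p}C_r(\bigcap\bfu)$. There are Borel chain maps
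\[\epsilon:E(\scru)\to C_\ast(\wt{X})\qquad\text{and}\qquad\nu:E(\scru)\to C_\ast(\scru).\]
The first is given by inclusion when $p=0$, the second is given by augmentation when $r=0$, and both vanish elsewhere. It is classical that $\epsilon$ is an isomorphism on homology. By Lemma \ref{contractionlemma}, we may define the \textit{comparison homomorphism}
\[\theta=(\epsilon^\ast)^{-1}\circ\nu^\ast:\check{H}^q(X;A)\to\had^q(X;A).\]
Refining a cover, or pulling it back along a map of compacta, induces a map of double complexes that commutes with $\epsilon$ and $\nu$. Hence, $\theta$ is well defined and natural.

\section{The Product Case}\label{sectionproduct}

In this section there is no group action and cochains take values in an arbitrary abelian group. All singular complexes are augmented, so $S_{-1}(Y)$ is a point.

\begin{definition}\label{negligibledef}
A countable family of maps $f_j:Y_j\to Y$ of non-empty Polish spaces is \textit{negligible} if, for every $r\geq -1$ and every choice of tests $g_j$ on $S_r(Y_j)$, there is a test $g'$ on $S_{r+1}(Y)$ with the following property. If $c$ is an admissible $r$-cochain on $Y$ and $\delta c=0$ holds $g'$-a.e., then for all but finitely many $j$ there is an admissible $(r-1)$-cochain $b_j$ on $Y_j$ such that $f_j^\ast c=\delta b_j$ holds $g_j$-a.e.
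\end{definition}

It is important that $g'$ does not depend on $c$. Notice that finite families are negligible, as are finite unions of negligible families.

\begin{lemma}\label{homotopylemma}
Suppose $\{f_j:Y_j\to Y\}$ is negligible and $f_j'\simeq\mu\circ f_j\circ\zeta_j$ for maps $\zeta_j:Y_j'\to Y_j$ and $\mu:Y\to Y'$ of non-empty Polish spaces. Then $\{f_j'\}$ is negligible.
\end{lemma}

\begin{proof}
Given tests $g_j$ on $S_r(Y_j')$, let $g'$ be the test on $S_{r+1}(Y)$ associated to the tests $\zeta_jg_j$. The prism operator $D_j$ of the $j$-th homotopy is, in each degree, a finite signed sum of continuous maps $D_{j,i}$ of spaces of simplices. Merge $\mu g'$ with all of the tests $D_{j,i}\,g_j$. If $\delta c=0$ a.e.\ for the resulting test, then $(\mu f_j\zeta_j)^\ast c$ is $g_j$-a.e.\ an admissible coboundary for all but finitely many $j$. It differs from $(f_j')^\ast c$ by $\pm\big(\delta(c\circ D_j)+(\delta c)\circ D_j\big)$, and the last term vanishes $g_j$-a.e.
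\end{proof}

The next lemma is the only place where we use Baire category to produce coboundaries. We subdivide a simplex in one factor barycentrically and pair all of the pieces with one generic simplex in the remaining factors. The cochain then has the same value on every piece, and the signs cancel.

\begin{lemma}[Product Lemma]\label{productlemma}
Let $Y_j$, $j\in\bbn$, be path-connected based Polish spaces and $Y=\prod_jY_j$. The inclusions $\iota_k:Y_k\to Y$ form a negligible family.
\end{lemma}

\begin{proof}
Let $g_j:Z_j\to S_q(Y_j)$ be tests. We may assume each $Z_j$ is non-empty, and we may replace it by a dense $G_\delta$ subset. If $q=-1$, let $g'$ be any point of $Y$; then $\delta c=0$ at that point means $c=0$. If $q=0$, select a path from the basepoint to each point of $Y$ admissibly. We may assume the path to $\iota_kg_k(z)$ depends continuously on $z\in Z_k$. Merge these families of paths into a test $g'$. If $\delta c=0$ holds $g'$-a.e., then $\iota_k^\ast c$ is $g_k$-a.e.\ constant, i.e.\ a coboundary in the augmented complex. From now on, suppose $q\geq 1$.

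\textit{Step 1: A chain homotopy.} For $0\leq r\leq q$, let $i_r:\Delta^r\to\Delta^{q+1}$ be the inclusion of the face spanned by the vertices $e_0,\dots,e_r$. Let $\Sigma_{r+1}$ be the symmetric group of $\{0,\dots,r\}$. For $\phi\in\Sigma_{r+1}$, let $\beta_\phi:\Delta^r\to\Delta^r$ be the affine map sending $e_i$ to the barycenter of $e_{\phi(0)},\dots,e_{\phi(i)}$. Writing $e_{q+1}$ also for the constant map at that vertex, put
\[a_r=\sum_{\phi\in\Sigma_{r+1}}\sgn(\phi)\,(\beta_\phi,i_r)-(id,e_{q+1})\in C_r(\Delta^r\times\Delta^{q+1}).\]
For $l<r$, the $l$-th faces of $(\beta_\phi,i_r)$ and $(\beta_{\phi'},i_r)$ coincide when $\phi'$ is obtained from $\phi$ by exchanging the values at $l$ and $l+1$. These faces cancel in $\partial a_r$. Collecting the last faces, as in the usual proof that barycentric subdivision is a chain map, gives
\[\partial a_r=\sum_{l=0}^r(-1)^l(d^l\times id)_\ast a_{r-1}\qquad(r\geq 1),\]
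where $d^l:\Delta^{r-1}\to\Delta^r$ is the $l$-th face inclusion. Also, $a_0$ has augmentation zero. Since $\Delta^r\times\Delta^{q+1}$ is acyclic, we may choose chains $t_r\in C_{r+1}(\Delta^r\times\Delta^{q+1})$ inductively so that $\partial t_0=a_0$ and
\[\partial t_r=a_r-\sum_{l=0}^r(-1)^l(d^l\times id)_\ast t_{r-1}.\]
Given $k\in\bbn$ and a map $\sigma:\Delta^{q+1}\to\prod_{j\neq k}Y_j$ taking $e_{q+1}$ to the basepoint, define $D_\sigma\tau=(\tau\times\sigma)_\ast t_r\in C_{r+1}(Y)$ for $\tau\in S_r(Y_k)$. For every $\tau\in S_q(Y_k)$, we have
\begin{equation}\label{foldeq}
\partial D_\sigma\tau+D_\sigma\partial\tau=\sum_{\phi\in\Sigma_{q+1}}\sgn(\phi)\,(\tau\circ\beta_\phi,\ \sigma\circ i_q)-\iota_k\tau.
\end{equation}

\textit{Step 2: The test $g'$.} Let $Z_j'=Z_j\times\Sigma_{q+1}$ and define $h_j:Z_j'\to S_q(Y_j)$ by $h_j(z,\phi)=g_j(z)\circ\beta_\phi$. Since $Y_j$ is path connected, each singular $q$-simplex extends to a map $\Delta^{q+1}\to Y_j$ taking $e_{q+1}$ to the basepoint. Select such extensions admissibly. After shrinking $Z_j$ to a dense $G_\delta$ subset, the extension of $h_j(z,\phi)$ depends continuously on $(z,\phi)$. Thus each point $w$ of $W_k=\prod_{j\neq k}Z_j'$ determines a map $\sigma_w:\Delta^{q+1}\to\prod_{j\neq k}Y_j$, continuously in $w$. For each $k$ and each simplex $\xi$ occurring in $t_q$, we have a test
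\[Z_k\times W_k\to S_{q+1}(Y),\qquad(z,w)\mapsto(g_k(z)\times\sigma_w)\circ\xi.\]
Merge all of these into a test $g'$.

\textit{Step 3: The coboundary.} Let $c$ be an admissible $q$-cochain such that $\delta c=0$ holds $g'$-a.e. The product
\[h=\prod_jh_j:\prod_jZ_j'\to\prod_jS_q(Y_j)=S_q(Y)\]
is a test. Hence, $c\circ h$ has a constant value $a$ on a comeager subset of a non-empty basic open set. Fix any index $k$ beyond the finitely many coordinates restricted by this open set, so that the open set has the form $Z_k'\times O$ with $O\subseteq W_k$. For comeagerly many $(z,w)\in Z_k\times O$, the simplex $\tau=g_k(z)$ satisfies
\[c(\partial D_{\sigma_w}\tau)=0\qquad\text{and}\qquad c(\tau\circ\beta_\phi,\ \sigma_w\circ i_q)=a\ \text{ for all }\phi\in\Sigma_{q+1}.\]
By the Kuratowski-Ulam Theorem, there is one $w\in O$ for which these equations hold for comeagerly many $z$. Since $q\geq 1$, we have $\sum_\phi\sgn(\phi)a=0$. Applying $c$ to \eqref{foldeq} shows that $\iota_k^\ast c=\delta b_k$ holds $g_k$-a.e.\ for the admissible cochain $b_k=-c\circ D_{\sigma_w}$.
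\end{proof}

\section{The Locally Simply Connected Case}\label{sectiongeneral}

Throughout this section, $X$ is an $LC^1$ compactum with a fixed metric, $\wt{X}\to X$ is a $\Gamma$-covering, and $A$ is a $\Gamma$-module. Our goal is the following.

\begin{theorem}[Comparison]\label{comparisonthm}
Let $q\geq 0$.
\begin{enumerate}
\item The homomorphism $\theta:\check{H}^q(X;A)\to\had^q(X;A)$ is injective.
\item For every admissible equivariant $q$-cocycle $c$ on $\wt{X}$, there is a class $u\in\check{H}^q(X;A)$ with the following property. If $c_u$ represents $\theta(u)$ and $\scrs\subseteq S_q(\wt{X})$ is countable, then there is an equivariant $(q-1)$-cochain $b$ such that $c-c_u=\delta b$ on $\scrs$. In particular, $c$ and $c_u$ agree on all cycles.
\end{enumerate}
\end{theorem}

Using the $LC^1$ condition and Lebesgue numbers, choose finite covers of $X$, indexed by $m\geq 0$, that consist of non-empty, path-connected, evenly covered open sets of diameter less than $2^{-m}$ and satisfy the following. Each member $V$ of the $(m+1)$-st cover is assigned a member $V^+$ of the $m$-th cover such that the closure of the star of $V$ lies in $V^+$ and every loop in the star of $V$ is null-homotopic in $V^+$. Here, the star of $V$ is the union of the members of the same cover that meet $V$. Let $\scru^m$ be the corresponding cover of $\wt{X}$ by sheets. We measure distances within a sheet by projecting to $X$.

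For a sheet $V\in\scru^{m+1}$, let $V^+$ be the sheet over the assigned set that contains it. For $\bfv\in\scru^{m+1}_p$, call $\bfv^+=(V_0^+,\dots,V_p^+)$ the \textit{parent} of $\bfv$; the terms \textit{child} and \textit{descendant} have the evident meaning. We record three facts.
\begin{itemize}
\item The union $\bigcup\bfv$ is path connected and has compact closure in $\bigcap\bfv^+$. Every loop in $\bigcup\bfv$ is null-homotopic in each $V_i^+$.
\item Each tuple has finitely many children.
\item For $m\geq 1$, the group $\Gamma$ acts freely on $\scru^m_p$ with finitely many orbits.
\end{itemize}
From now on, we use only the levels $m\geq 1$.

Choose, equivariantly, a point $x_U$ in each sheet $U$ and a path $\lambda_V$ in $V^+$ from $x_{V^+}$ to $x_V$ for each sheet $V$.

\begin{definition}
For $\bfu\in\scru^m_p$, let $N(\bfu)$ be the Polish space of tuples $(\gamma_0,\dots,\gamma_p)$, where $\gamma_i$ is a path in $U_i$ starting at $x_{U_i}$ and all of the $\gamma_i$ have the same endpoint. Define $\rho:N(\bfv)\to N(\bfv^+)$ by $\rho(\gamma)_i=\lambda_{V_i}\cdot\gamma_i$. We also write $\rho$ for any composition of these maps.
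\end{definition}

\begin{lemma}\label{concatenationlemma}
For every tuple $\bfu$, the family of maps $\rho:N(\bfv)\to N(\bfu)$, indexed by the descendants $\bfv$ of $\bfu$, is negligible.
\end{lemma}

\begin{proof}
Since each tuple has finitely many children, it suffices to fix a child $\bfw$ of $\bfu$ and treat the set $J$ of descendants of $\bfw$ that lie at least two levels below $\bfw$. We may assume $J$ is infinite. Put $W=\bigcup\bfw$ and recall that $W\subseteq\bigcap\bfu$. The sets $\bigcup\bfv^+$, $\bfv\in J$, all lie in one compact subset of $W$ and their diameters tend to zero.

\textit{Step 1: The factors.} For $\bfv\in J$, pick $y_{\bfv}\in\bigcap\bfv$ and paths $\kappa_i$ in $V_i$ from $x_{V_i}$ to $y_{\bfv}$. Let $Y_{\bfv}$ be the space of $(p+1)$-tuples of loops in $\bigcup\bfv^+$, based at $y_{\bfv}$, that are null-homotopic in $\bigcup\bfv^+$. This space is path connected and is based at the tuple of constant loops. It is Polish since it is open in the space of all such tuples of loops. Every loop in $\bigcup\bfv$ is null-homotopic in $\bigcup\bfv^+$, so we have a map
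\[\zeta_{\bfv}:N(\bfv)\to Y_{\bfv},\qquad\zeta_{\bfv}(\gamma)_i=\overline{\kappa_i}\cdot\gamma_i\cdot\overline{\gamma_0}\cdot\kappa_0.\]

\textit{Step 2: Infinite concatenation.} We may regard $W$ as a connected open subset of a component of $X$, and this component is the image of a path by the Hahn-Mazurkiewicz Theorem. Any compact subset of $W$ is covered by finitely many subpaths that lie in $W$. Joining them, we obtain a path $\alpha$ in $W$ that passes through every $y_{\bfv}$. After precomposing with a monotone surjection of $I$, we may assume that there are pairwise disjoint non-degenerate closed intervals $I_{\bfv}\subseteq I$ with $\alpha(I_{\bfv})=y_{\bfv}$.

For $\omega=(\omega^{\bfv})\in\prod_{\bfv\in J}Y_{\bfv}$, let $\alpha_i[\omega]$ be the path that traverses the loop $\omega_i^{\bfv}$ on $I_{\bfv}$, for every $\bfv\in J$, and agrees with $\alpha$ elsewhere. Since the diameters of the sets $\bigcup\bfv^+$ tend to zero, the paths obtained by making only finitely many of these insertions converge to $\alpha_i[\omega]$, uniformly in both the parameter and $\omega$. Thus $\alpha_i[\omega]$ is a path in $W$ that depends continuously on $\omega$. Fix paths $\kappa_i'$ in $W$ from $x_{W_i}$ to $\alpha(0)$ and define
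\[\mu:\prod_{\bfv\in J}Y_{\bfv}\to N(\bfu),\qquad\mu(\omega)_i=\lambda_{W_i}\cdot\kappa_i'\cdot\alpha_i[\omega].\]

\textit{Step 3: The homotopy.} By Lemmas \ref{homotopylemma} and \ref{productlemma}, it suffices to show that $\rho\simeq\mu\circ\iota_{\bfv}\circ\zeta_{\bfv}$ for each $\bfv\in J$. Up to reparameterization, $\rho(\gamma)_i=\lambda_{W_i}\cdot\ell_i\cdot\gamma_i$ for a fixed path $\ell_i$ in $W_i$. Extend all $p+1$ paths simultaneously along $\overline{\gamma_0}\cdot\kappa_0$, which lies in $W$. This shows that $\rho$ is homotopic to
\[\gamma\mapsto\big(\lambda_{W_i}\cdot\ell_i\cdot\kappa_i\cdot\zeta_{\bfv}(\gamma)_i\big)_i.\]
Next, let $\alpha'$ be the part of $\alpha$ preceding $I_{\bfv}$. Retracting the common endpoint along the part of $\alpha$ following $I_{\bfv}$ shows that $\mu\circ\iota_{\bfv}\circ\zeta_{\bfv}$ is homotopic to
\[\gamma\mapsto\big(\lambda_{W_i}\cdot\kappa_i'\cdot\alpha'\cdot\zeta_{\bfv}(\gamma)_i\big)_i.\]
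Finally, $\ell_i\cdot\kappa_i$ and $\kappa_i'\cdot\alpha'$ are paths in $W$ with the same endpoints. They are therefore path-homotopic in $U_i$, and the two displayed maps are homotopic.
\end{proof}

For each $m\geq 1$, consider the double complex
\[Q^m_{p,r}=\bigoplus_{\bfu\in\scru^m_p}C_r(N(\bfu)),\qquad p\geq 0,\quad r\geq -1.\]
The horizontal boundary $\partial'$ is the alternating sum of the maps that forget one path, and the vertical boundary $\partial''$ is the augmented singular boundary. The total complex $Q^m$, with $\partial=\partial'+(-1)^p\partial''$, is a Polish complex, and $\rho$ induces chain maps $Q^{m+1}\to Q^m$. The row $r=-1$ is a subcomplex, which is a shifted copy of $C_\ast(\scru^m)$. Let $T^m$ be the quotient by this row. The endpoint maps $N(\bfu)\to\bigcap\bfu$ give a chain map $T^m\to E(\scru^m)$, and we continue to write $\epsilon$ and $\nu$ for the composites with it. Note that $\epsilon\rho=\epsilon$. After adjusting signs, an $n$-cochain on $Q^m$ is a pair $(b,u)$, where $b$ is an $n$-cochain on $T^m$ and $u$ is an $(n+1)$-cochain on $C_\ast(\scru^m)$, and
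\begin{equation}\label{coneeq}
\delta(b,u)=(\delta b+\nu^\ast u,\ -\delta u).
\end{equation}

\begin{lemma}\label{resolutionlemma}
The map $\epsilon:T^m\to C_\ast(\wt{X})$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
Fix $r\geq 0$. Since each $U\in\scru^m$ is path connected and $\Delta^r$ is contractible, the image of the endpoint map $\coprod_US_r(N(U))\to S_r(\wt{X})$ is the set of simplices that lie in a member of $\scru^m$. A cell of bidegree $(p,r)$ is precisely a $(p+1)$-tuple of points in one fiber of this map. Hence, the $r$-th row is a direct sum, over the $\scru^m$-small $r$-simplices, of ordered chain complexes of full simplices on non-empty sets. It follows that $T^m$ has the homology of the complex of $\scru^m$-small chains, which is the homology of $\wt{X}$.
\end{proof}

A \textit{test of degree $n$} is a test on the disjoint union, over all $m\geq 1$, of the spaces of $n$-cells of $Q^m$. When we say that an equation of cochains on $Q^m$ holds $g$-a.e., we refer to the part of $g$ that maps to $Q^m$. Call $g$ \textit{saturated} if it contains its translates by $\Gamma$ and its images under $\rho$. By merging, every test is contained in a saturated one. If $g$ is saturated and $c=0$ holds $g$-a.e.\ on $Q^m$, then $\rho^\ast c=0$ holds $g$-a.e.\ on $Q^{m'}$ for all $m'\geq m$. In the rest of this section, all cochains on these complexes are equivariant and admissible.

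\begin{lemma}\label{chaselemma}
For every test $g$ of degree $n\geq -1$, there is a test $h$ of degree $n+1$ with the following property. If $c$ is an $n$-cochain on some $Q^m$ and $\delta c=0$ holds $h$-a.e., then there is an $m'\geq m$ and an $(n-1)$-cochain $b$ on $Q^{m'}$ such that $\rho^\ast c=\delta b$ holds $g$-a.e.
\end{lemma}

\begin{proof}
We prove, by induction on $p$, the weaker statement in which the conclusion is required only on cells of horizontal degree less than $p$. The case $p=0$ is vacuous and the case $p=n+2$ is the lemma. Assume the statement for some $p\leq n+1$ and all tests $g$. Put $r=n-p\geq -1$ and let $g$ be given. We may assume $g$ is saturated.

For each $m$ and each $\bfu\in\scru^m_p$, apply Lemma \ref{concatenationlemma} to the parts of $g$ that map to the spaces $S_r(N(\bfv))$, where $\bfv$ is a descendant of $\bfu$. This gives a test on $S_{r+1}(N(\bfu))$. Let $g'$ be a saturated test of degree $n+1$ containing these countably many tests. Let $g^+$ be a saturated test of degree $n$ containing $g$ and the images of $g'$ under the maps that forget one path. Finally, let $h$ contain both $g'$ and the test that the induction hypothesis associates to $g^+$.

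Suppose $\delta c=0$ holds $h$-a.e. By the induction hypothesis, there is a level $m_1$ and a cochain $b_1$ on $Q^{m_1}$ such that $c'=\rho^\ast c-\delta b_1$ vanishes $g^+$-a.e.\ in horizontal degrees less than $p$. Since $g'$ is saturated, $\delta c'=\rho^\ast\delta c$ vanishes $g'$-a.e. For a cell $\tau$ of bidegree $(p,r+1)$, we have
\[\delta c'(\tau)=c'(\partial'\tau)+(-1)^pc'(\partial''\tau),\]
and the first term on the right vanishes $g'$-a.e.\ by the choice of $g^+$. Thus, for each $\bfu\in\scru^{m_1}_p$, the restriction of $c'$ to $S_r(N(\bfu))$ is $g'$-a.e.\ a singular cocycle.

Choose representatives for the finitely many orbits of $\scru^{m_1}_p$. By the choice of $g'$, there is an $m'>m_1$ such that, for every descendant $\bfv\in\scru^{m'}_p$ of a representative, $\rho^\ast c'$ agrees $g$-a.e.\ on $S_r(N(\bfv))$ with the singular coboundary of an admissible cochain $b_{\bfv}$. These descendants form a set of representatives for the free action of $\Gamma$ on $\scru^{m'}_p$. Hence, the cochains $(-1)^pb_{\bfv}$ extend to an equivariant cochain $b_2$ on $Q^{m'}$ that is supported in bidegree $(p,r-1)$. Its coboundary is supported in horizontal degrees $p$ and $p+1$. Since $g$ and $g^+$ are saturated, $\rho^\ast c'-\delta b_2$ vanishes $g$-a.e.\ in all horizontal degrees $\leq p$. Taking $b=\rho^\ast b_1+b_2$ completes the induction.
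\end{proof}

\begin{proof}[Proof of Theorem \ref{comparisonthm}]
Call a test \textit{full} if it contains each of the countably many cells of its degree that lie in the rows $r=-1$. Let $g_0$ be a full test of degree $q-1$, and let $h_0$ be the test of degree $q$ given by Lemma \ref{chaselemma}. We first observe the following.
\begin{itemize}
\item[$(\ast)$] If $u$ is a $q$-cocycle on $C_\ast(\scru^m)$ and $\delta b+\nu^\ast u=0$ holds $h_0$-a.e.\ for some cochain $b$ on $T^m$, then $u$ represents zero in $\check{H}^q(X;A)$.
\end{itemize}
Indeed, $\delta(b,u)=0$ holds $h_0$-a.e., so $\rho^\ast(b,u)=\delta(b',u')$ holds $g_0$-a.e.\ at some deeper level. Since $g_0$ is full, \eqref{coneeq} gives $\rho^\ast u=-\delta u'$.

\textbf{Statement (1):} The covers $\scru^m$ are cofinal, so any \v{C}ech class is represented by a cocycle $u$ on some $C_\ast(\scru^m)$. If its image under $\theta$ is zero, then $\nu^\ast u$ is an admissible coboundary on $E(\scru^m)$ and hence on $T^m$. Now apply $(\ast)$.

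\textbf{Statement (2):} The pair $(\epsilon^\ast c,0)$ is a cocycle on $Q^1$. Let $g$ be any full, saturated test of degree $q$ that contains $h_0$. Lemma \ref{chaselemma} gives a level $m$ and a cochain $(b_g,u_g)$ on $Q^m$ such that $\delta u_g=0$ and
\begin{equation}\label{localeq}
\epsilon^\ast c=\delta b_g+\nu^\ast u_g\qquad g\text{-a.e.\ on }T^m.
\end{equation}
Given two such tests, we may pull both equations back to a common level and subtract them. By $(\ast)$, the class $u\in\check{H}^q(X;A)$ of $u_g$ does not depend on $g$.

By Lemmas \ref{contractionlemma} and \ref{resolutionlemma}, each map $\epsilon:T^m\to C_\ast(\wt{X})$ has an admissible equivariant homotopy inverse $\eta_m$. Given a countable set $\scrs$, choose $g$ as above so that it also contains every cell occurring in a chain $\eta_m(\tau)$, where $\tau\in\scrs$ and $m\geq 1$. For the level $m$ in \eqref{localeq}, we obtain
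\[\eta_m^\ast\epsilon^\ast c-\eta_m^\ast\nu^\ast u_g=\delta(\eta_m^\ast b_g)\qquad\text{on }\scrs.\]
The cocycle $\eta_m^\ast\epsilon^\ast c$ is cohomologous to $c$, and $\eta_m^\ast\nu^\ast u_g$ represents $\theta(u)$. This completes the proof.
\end{proof}

\begin{remark}\label{valuesremark}
Since $C_q(\scru^m)$ is a finitely generated $\bbz\Gamma$-module, the formula $c_u=\eta_m^\ast\nu^\ast u$ shows that every class $\theta(u)$ has a representative whose values lie in a finitely generated submodule of $A$.
\end{remark}

\section{Proofs of Theorems \ref{shapethm} and \ref{shelahthm}}\label{sectionproofs}

Let $f:X\to Y$ be a map of $LC^1$ compacta with mapping cylinder $M$.

\begin{lemma}\label{relativelemma}
Let $\wt{M}\to M$ be a $\Gamma$-covering with restriction $\wt{X}\to X$. If $H_i(\wt{M},\wt{X})=0$ for $i\leq n$, then $\check{H}^i(M,X;A)=0$ for $i\leq n$ and every $\Gamma$-module $A$.
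\end{lemma}

\begin{proof}
Let $D$ be the union of two copies of $M$ along $X$, with the covering pulled back by the folding retraction $D\to M$. Each point of $D$ has arbitrarily small neighborhoods that deformation retract onto neighborhoods in a copy of $X$ or $Y$. Thus $D$ is an $LC^1$ compactum. By excision, $H_i(\wt{D},\wt{M})=0$ for $i\leq n$. Applying Lemma \ref{contractionlemma} to the mapping cone of $C_\ast(\wt{M})\to C_\ast(\wt{D})$, we see that $\had^i(D;A)\to\had^i(M;A)$ is injective for $i\leq n$. By Theorem \ref{comparisonthm}(1) and naturality, so is $\check{H}^i(D;A)\to\check{H}^i(M;A)$. Since $M$ is a retract of $D$, the kernel of this homomorphism is $\check{H}^i(D,M;A)\cong\check{H}^i(M,X;A)$.
\end{proof}

\begin{lemma}\label{extensionlemma}
Suppose $X$ and $Y$ are connected and the pair $(M,X)$ is $n$-connected, where $n\geq 2$. Let $L$ be a connected CW-complex. If $\pi_k(L)=0$ for all $k\geq n$, or if $\dim M<n$, then every map $\psi:X\to L$ extends over $M$, uniquely up to homotopy relative to $X$.
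\end{lemma}

\begin{proof}
Let $\Gamma=\pi_1(X)=\pi_1(M)$. This group is countable since homotopy classes are open in a separable loop space. Let $\wt{M}$ and $\wt{L}$ be the universal covers, and let $\Gamma$ act on $\wt{L}$ through $\psi_\#$. Extending $\psi$ amounts to extending its lift $\wt{X}\to\wt{L}$ equivariantly over $\wt{M}$. By the Hurewicz Theorem and Lemma \ref{relativelemma}, $\check{H}^{k+1}(M,X;\pi_k(L))=0$ for $2\leq k<n$.

We now apply obstruction theory to the nerves $(P,P')$ of finite open covers of $(M,X)$, which may be taken with $\dim P\leq\dim M$ \cite{MS}. For a sufficiently fine nerve, $\wt{M}$ is pulled back from a $\Gamma$-covering $\wt{P}\to P$, and the lift of $\psi$ factors through $\wt{P}'$ up to equivariant homotopy. Since $\wt{L}$ is simply connected, this map on $\wt{P}'$ extends equivariantly over the $2$-skeleton of $\wt{P}$. Given an extension over the $k$-skeleton, $2\leq k<n$, the obstruction class lies in $H^{k+1}(P,P';\pi_k(L))$. The direct limit of these groups is zero, so the obstruction vanishes on a finer nerve and there we may extend over the $(k+1)$-skeleton. After finitely many steps we reach the $n$-skeleton, and either hypothesis rules out further obstructions. The homotopy extension property of $(M,X)$ now gives an extension of $\psi$.

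Two extensions of $\psi$ induce the same homomorphism on $\pi_1$. Uniqueness therefore follows by applying the same argument to $(M\times I,\ M\times\partial I\cup X\times I)$, whose \v{C}ech cohomology is that of $(M,X)$ shifted up by one degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shapethm}]
Statement (1) is Lemma \ref{relativelemma} with $\Gamma=1$ and $n$ arbitrary. For (2), note that $X$ and $Y$ have finitely many components and that these are their path components, so we may assume both spaces are connected. Since $M$ is finite dimensional, Lemma \ref{extensionlemma} applies for large $n$. It shows that $f^\ast:[Y,L]\to[X,L]$ is a bijection for every polyhedron $L$, which means that $f$ is a shape equivalence.
\end{proof}

We turn to the dichotomy. As before, $X$ is an $LC^1$ compactum with a $\Gamma$-covering $\wt{X}$. Let $F$ be a non-negatively graded complex of finitely generated free $\bbz\Gamma$-modules and $\varphi:F\to C_\ast(\wt{X})$ be an equivariant chain map. Its mapping cone $R$, given by
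\[R_k=C_k(\wt{X})\oplus F_{k-1},\qquad\partial(x,y)=(\partial x+\varphi y,\ -\partial y),\]
is a Polish complex. Let $Z_k(R)$ denote its module of $k$-cycles.

\begin{lemma}\label{generationlemma}
Suppose $k\geq 1$ and $H_i(R)=0$ for $i<k$. Let $B\subseteq Z_k(R)$ be an analytic submodule containing the boundaries, and suppose $A=Z_k(R)/B$ has cardinality less than $\mfc$. Then $A$ is a finitely generated $\bbz\Gamma$-module. Moreover, there is a class $u\in\check{H}^k(X;A)$ such that $\theta(u)$ sends every $k$-cycle $x$ of $\wt{X}$ to the class of $(x,0)$ in $A$.
\end{lemma}

\begin{proof}
Let $s$ be the partial contraction of $R$ given by Lemma \ref{contractionlemma}. The map $z\mapsto z-s\partial z$ is an admissible equivariant retraction $R_k\to Z_k(R)$. Its composition $c:R_k\to A$ with the quotient map is admissible by Lemma \ref{smalllemma}, and it is a cocycle that sends each cycle to its own class. Apply Theorem \ref{comparisonthm}(2) to the restriction of $c$ to $C_\ast(\wt{X})$. This gives the class $u$. By Remark \ref{valuesremark}, we may take $c_u$ to have values in a finitely generated submodule $A_0\subseteq A$.

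Every cycle of the form $(x,0)$ has its class in $A_0$. Since $F_{k-1}$ and $A_0$ are countable, $A$ is countable. For each $a\in A$, choose a cycle $(x_a,y_a)$ representing $a$, and let $\scrs$ be the countable set of simplices occurring in the chains $x_a$. There is an equivariant cochain $b$ with $c=c_u+\delta b$ on $\scrs$. Since $\partial x_a=-\varphi y_a$, we have
\[a=c(x_a,0)+c(0,y_a)=c_u(x_a)-b(\varphi y_a)+c(0,y_a).\]
Thus $A=A_0+b\varphi(F_{k-1})+c(0\oplus F_{k-1})$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shelahthm}]
We use induction on $n$ for both statements.

\textbf{Homology:} Take $\Gamma=1$ and assume that $H_i(X)$ is finitely generated for $i<n$. Let $F$ be the direct sum, over $i<n$, of finitely generated free resolutions of the groups $H_i(X)$, placed in degrees $i$ and $i+1$. Choose $\varphi$ to induce an isomorphism on $H_i$ for $i<n$. Since $H_n(F)=0$, we have $H_i(R)=0$ for $i<n$ and $H_n(X)\cong H_n(R)$. The boundaries form an analytic subgroup, so Lemma \ref{generationlemma} shows that $H_n(X)$ is finitely generated.

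\textbf{Homotopy:} Let $\Gamma=\pi_1(X)$ and let $\wt{X}$ be the universal cover. A countable fundamental group of a Peano continuum is finitely presented \cite{DV}, which settles the case $n=1$. Suppose $n\geq 2$ and that $K\to X$ is a map from a finite connected complex inducing an isomorphism on $\pi_k$ for $k<n$. Let $F$ be the cellular chain complex of the universal cover $\wt{K}$, and let $\varphi$ be induced by the lifted map. Regarding $K\to X$ as a pair, the relative Hurewicz Theorem gives $H_i(R)=0$ for $i<n$ and
\[H_n(R)\cong\pi_n(X,K)\cong\operatorname{coker}\big(\pi_n(K)\to\pi_n(X)\big).\]
This module has cardinality less than $\mfc$ and so is finitely generated by Lemma \ref{generationlemma}. After attaching finitely many $n$-spheres to $K$ at the basepoint, we may assume that $\pi_n(K)\to\pi_n(X)$ is onto.

For this new complex $K$, we have $H_i(R)=0$ for $i\leq n$ and $H_{n+1}(R)\cong\pi_{n+1}(X,K)$. Fix a singular fundamental cycle $z$ of $S^{n+1}$. Let $B\subseteq Z_{n+1}(R)$ consist of the cycles that are homologous to $(\psi_\ast z,0)$ for some map $\psi:S^{n+1}\to\wt{X}$. Then $B$ is analytic and is the submodule corresponding to the image of $\pi_{n+1}(X)$. Hence
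\[Z_{n+1}(R)/B\cong\ker\big(\pi_n(K)\to\pi_n(X)\big).\]
The homotopy groups of a finite complex are countable, so this kernel is finitely generated over $\bbz\Gamma$ by Lemma \ref{generationlemma}. Attaching finitely many $(n+1)$-cells along its generators completes the induction. The last assertion of the theorem follows from Serre's theorem that simply connected finite complexes have finitely generated homotopy groups.
\end{proof}

\section{Some consequences of Theorems \ref{shapethm} and \ref{shelahthm}}\label{sectionconsequences}

Applying Theorem \ref{shapethm} to the map to a point gives the following.

\begin{corollary}
An $LC^1$ compactum with the singular homology of a point has the \v{C}ech cohomology of a point. A finite-dimensional, weakly contractible $LC^1$ compactum has trivial shape.
\end{corollary}

The next two corollaries say that singular and \v{C}ech invariants agree until a group of cardinality $\mfc$ appears. In effect, a bound on cardinality replaces the hypothesis $LC^n$ in the classical comparison theorems.

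\begin{corollary}\label{homologycor}
Let $X$ be an $LC^1$ continuum and $n\geq 1$. If $|H_k(X)|<\mfc$ for all $k\leq n$, then the canonical homomorphism $H_n(X)\to\check{H}_n(X)$ is an isomorphism. In particular, if $H_n(X)\neq 0$ for some $n>\dim X$, then $|H_k(X)|=\mfc$ for some $k\leq n$.
\end{corollary}

\begin{proof}
Take $\Gamma=1$ and let $F$, $R$, and $s$ be as in the proofs of Theorem \ref{shelahthm}(1) and Lemma \ref{generationlemma}. The canonical homomorphism is the inverse limit of the maps $j_m=\nu_\ast\epsilon_\ast^{-1}:H_n(X)\to H_n(\scru^m)$. The class $u$ in Lemma \ref{generationlemma} provides a left inverse to $j_m$ for all large $m$.

Fix $m$ and embed the cokernel of $j_m$ in a divisible group $A$. The resulting homomorphism $H_n(\scru^m)\to A$ is a class $v\in H^n(\scru^m;A)$ such that $\theta(v)$ vanishes on cycles. Since $H^n(F;A)=\Hom(H_n(F),A)=0$, the class $\theta(v)$ is the restriction of the class of an admissible cocycle $c$ on $R$. As $H_n(X)\to H_n(R)$ is onto, $c$ vanishes on $Z_n(R)$, and so $c=c\circ s\circ\partial$ is an admissible coboundary. By Theorem \ref{comparisonthm}(1), $v$ vanishes at some level $m'\geq m$. In other words, the image of $H_n(\scru^{m'})$ in $H_n(\scru^m)$ lies in the image of $j_m$. Together with the eventual injectivity of the maps $j_m$, this shows that their limit is an isomorphism.
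\end{proof}

\begin{corollary}\label{homotopycor}
Let $X$ be an $LC^1$ continuum and $n\geq 1$. If $|\pi_k(X)|<\mfc$ for $2\leq k\leq n+1$, then the canonical homomorphism $\pi_k(X)\to\check{\pi}_k(X)$ is an isomorphism for $1\leq k\leq n$.
\end{corollary}

\begin{proof}
By Theorem \ref{shelahthm}, there is an $(n+1)$-connected map $K\to X$ from a finite complex. We may replace $X$ by the mapping cylinder $M$, based at a point of $K$. Write $L\subseteq L_n$ for the $n$-th Postnikov section of a CW-complex $L$. By Lemma \ref{extensionlemma}, the inclusion $K\to K_n$ extends to a map $\psi:M\to K_n$. For $k\leq n$, the composite
\[\pi_k(M)\to\check{\pi}_k(M)\xrightarrow{\ \psi_\#\ }\pi_k(K_n)\]
is an isomorphism, so it suffices to show that $\psi_\#$ is injective. Let $\chi:M\to L$ be a based map to a connected polyhedron, and extend $\chi|_K$ to a map $\chi_n:K_n\to L_n$. The maps $\chi$ and $\chi_n\circ\psi$ from $M$ to $L_n$ agree on $K$, so they are homotopic relative to $K$ by Lemma \ref{extensionlemma}. Hence, an element of $\ker(\psi_\#)$ is killed by every such $\chi$ and must be trivial.
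\end{proof}

\begin{corollary}
Let $X$ be a finite-dimensional, simply connected $LC^1$ continuum. Either some homotopy group of $X$ has cardinality $\mfc$, or there is a finite CW-complex $K$ and a map $K\to X$ that is both a weak homotopy equivalence and a shape equivalence.
\end{corollary}

\begin{proof}
If no homotopy group has cardinality $\mfc$, then all of them are finitely generated by Theorem \ref{shelahthm}, and so are the singular homology groups. The latter vanish above $\dim X$ by Corollary \ref{homologycor}. Since $X$ is simply connected, it has a finite CW-approximation $K\to X$. This map is a shape equivalence by Theorem \ref{shapethm}.
\end{proof}

\begin{remark}
Some local hypothesis is necessary in both main theorems. The Warsaw circle is weakly contractible but has the shape of a circle. The double suspension of a convergent sequence with its limit is a simply connected continuum whose second homotopy group is free abelian of countably infinite rank. The essential use of local simple connectivity is in Step 1 of Lemma \ref{concatenationlemma}, where it allows the factors $Y_{\bfv}$ to be path connected, and our arguments make no claim about Peano continua that are not $LC^1$. We leave two questions unanswered. Theorem \ref{comparisonthm}(2) identifies an admissible class with a \v{C}ech class only on countable sets of simplices, and we do not know whether $\theta$ is always surjective. We also do not know whether finite dimensionality may be removed from Theorem \ref{shapethm}(2).
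\end{remark}

\end{document}
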